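# Counting Boxes in the Complement of a Union of Cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axis-parallel cubes of arbitrary sizes, possibly overlapping, are placed in a container. We want to split the space that they leave free into boxes. If the union of the cubes has $\kappa$ vertices, how many boxes do we need?

We treat two cases. (1) In three dimensions the worst-case answer is $\Theta(\kappa\log\kappa)$. This improves the upper bounds of Agarwal, Sharir and Steiger, and shows that a linear bound is impossible. (2) In five or more dimensions, $\Omega(\kappa^{3/2})$ boxes may be needed. Both lower bounds hold even if the boxes may overlap.

## Introduction

Consider $n$ closed cubes in $\mathbb R^d$ whose union $U$ lies in the interior of a box $B$, the *container*. All cubes and boxes in this paper are axis-parallel. The *free space* is the closure of $B\setminus U$. We want to *partition* it, that is, to write it as a union of boxes with disjoint interiors. If we drop the disjointness, we speak of a *cover*.

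We assume that the cubes are in *general position*: no hyperplane contains facets of two different cubes. A *vertex* is a point of $\partial U$ that lies on facets of all $d$ directions, and $\kappa$ denotes the number of vertices. In $\mathbb R^3$ we have $\kappa=O(n^2)$ [5], but $\kappa$ is often much smaller. Can the number of boxes always be kept close to $\kappa$?

The question arises when a region among obstacles has to be stored as a list of simple cells, for example for motion planning or point location. In the plane, $O(\kappa)$ rectangles suffice. In space the shape of the obstacles matters: three interlocking families of disjoint rods have $O(n)$ vertices but force $\Omega(n^{3/2})$ boxes [6].

For cubes in $\mathbb R^3$, Agarwal, Sharir and Steiger [2] constructed partitions into $O(\kappa\log^4 n)$ boxes. They also obtained $O(\sigma\log^4 n+\kappa\log^2 n)$ boxes, where $\sigma$ is the number of cubes that appear on $\partial U$. (See [3] for computing $U$, and [4] for curved obstacles.) Their work leaves open whether $O(\kappa)$ boxes always suffice, and whether a near-linear bound holds in higher dimensions. We prove the following.

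**1.** In $\mathbb R^3$, the free space can always be partitioned into $O(\kappa\log\kappa)$ boxes. There are arrangements in which every cover needs $\Omega(\kappa\log\kappa)$ boxes.

**2.** In $\mathbb R^d$ with $d\ge5$, there are arrangements in which every cover needs $\Omega(\kappa^{3/2})$ boxes.

Sections 1 and 2 prove these results, in this order. Section 3 lists what remains open, including dimension four.

Both lower bounds place small cubes along a staircase in bit-reversal order, the order that Wilber [7] used against binary search trees. The upper bound has two stages. We first cut the container into boxes whose interiors avoid the edges of $U$, and then merge the pieces that are trapped between parallel faces. The first stage uses a variant of Bentley's segment tree. It also uses the known fact that large cubes look like staircases inside a small box [1, 2]. All logarithms are to base 2.

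## 1. Cubes in Three Dimensions

In this section the coordinates are $x,y,z$, and the $z$-axis is vertical.

**Theorem 1.1.** *Let $U$ be a union of cubes in general position in $\mathbb R^3$, with $\kappa$ vertices. Then the free space can be partitioned into $O(\kappa\log\kappa)$ boxes. Moreover, for every $n$ there is an arrangement of $n$ cubes with $\kappa=\Theta(n)$ in which every cover of the free space has $\Omega(n\log n)$ boxes.*

We begin with the second statement.

### 1.1 Lower bound

Let $r=2^h$. An *interval* here is a nonempty set of consecutive integers in $\{1,\dots,r\}$. It is *dyadic* if it has the form $\{a2^m+1,\dots,(a+1)2^m\}$. In the $yz$-plane, define *steps* $T_j$, *probes* $Q_c$, and a point $p(I)$ for each interval $I$:
$$
\begin{aligned}
T_j&=\{y\le j+1,\ z\le -j\} &&(0\le j\le r),\\
Q_c&=\{y\ge c+\tfrac14,\ z\ge -c+\tfrac14\} &&(1\le c\le r),\\
p(I)&=(\max I+\tfrac12,\ -\min I+\tfrac12).
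\end{aligned}
$$
The steps form a staircase, and each probe sits in one of its notches. For $t\ge1$, let $\pi(t)-1$ be the number obtained by reversing the last $h$ binary digits of $t-1$. The following facts are immediate.

- **(P1)** No step meets a probe or contains a point $p(I)$. If $c\in I$, then $p(I)$ is interior to $Q_c$.
- **(P2)** If $\max I<\min I'$, then every rectangle containing $p(I)$ and $p(I')$ contains $(\max I+\frac12,-\min I'+\frac12)$. This point is interior to $T_{\max I}$.
- **(P3)** If $J$ is dyadic, the numbers $t$ with $\pi(t)\in J$ form a residue class modulo $r/|J|$.

Put $L=2r$ and $S=2L(r+1)$. We take $r+1$ large cubes and $r$ small ones:
$$
\begin{aligned}
D_j&=(-j,\ j+1-S,\ -j-S)+[0,S]^3 &&(0\le j\le r),\\
A_t&=(2Lt-L,\ \pi(t)+\tfrac14,\ -\pi(t)+\tfrac14)+[0,L]^3 &&(1\le t\le r).
\end{aligned}
$$
They are in general position. In the range of coordinates used below, the cross-section of $D_j$ is $T_j$ and that of $A_t$ is $Q_{\pi(t)}$.

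Each small cube is disjoint from all other cubes. For $i<j<l$, the set $D_i\cap D_l$ lies in the interior of $D_j$. So a vertex lies either in a single cube or in two consecutive large cubes, and $\kappa=\Theta(r)$.

Call $x_t=2Lt+L/2$, for $1\le t\le r$, the *marks*. The mark $x_t$ lies after $A_t$ and before $A_{t+1}$. For each mark $x_t$ and each dyadic interval $I$, call $(x_t,p(I))$ a *witness*, and give it mass $|I|/r$. By (P1), all witnesses are in the free space. Each of the $h+1$ dyadic lengths contributes mass $r$, so the total mass is $r(h+1)$.

Consider a box in the free space that contains a witness. By (P2), the intervals of its witnesses pairwise intersect, so they form a chain. Let $J$ be the largest of them. By (P1), the $x$-range of the box cannot contain the $x$-range of any $A_t$ with $\pi(t)\in J$. By (P3), it therefore contains at most $r/|J|$ marks. The lengths in the chain sum to less than $2|J|$, so the box contains mass less than
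$$\frac r{|J|}\cdot\frac{2|J|}r=2.$$
Hence every cover has at least $r(h+1)/2$ boxes. For general $n\ge3$, take the largest $r$ with $2r+1\le n$ and add isolated cubes far away. ∎

### 1.2 Upper bound part A: Sweeping one box

By general position, at most one facet of each direction passes through any point. Consequently, a point of $U$ lies on $\partial U$ exactly when it is interior to no cube.

An *edge* of $U$ is a maximal segment of $\partial U$ contained in two perpendicular facets, which may belong to one cube or to two. We speak of $x$-edges, $y$-edges and $z$-edges according to their direction. Near a point that lies on facets of only two directions, $U$ is a prism, so edges end only at vertices.

Each vertex lies on exactly one edge of each direction, and is an endpoint of it. Indeed, let $C$ be the cube whose facet normal to $x$ contains the vertex. If a second facet of $C$ contains the vertex, that facet stops there, and the $x$-edge runs along it. Otherwise the $x$-parallel line enters the interior of $C$ on one side, and the $x$-edge runs on the other side.

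**Definition 1.2.** Let $X$ be a box.

- Its *weight* $w(X)$ is the number of vertices in its interior.
- A *piece* of $X$ is a nonempty intersection of an edge of $U$ with the interior of $X$.
- A piece is *attached* if its edge has an endpoint in the interior of $X$, and *spanning* otherwise.
- When $X$ is partitioned into smaller boxes, the *descendants* of a piece are the pieces of those boxes that it contains.

There are at most $3w(X)$ attached pieces. Descendants of spanning pieces are spanning.

The next lemma removes the long spanning pieces in one direction and cuts no spanning piece in a second direction. It charges each vertex according to how much the weight around it drops.

**Lemma 1.3 (sweep).** *Let $X$ be a box whose sides in the directions $y$ and $z$ have length at most $\lambda$. Call an edge* long *if its length is at least $\lambda$. Suppose that planes normal to $x$, containing no vertex, divide $X$ into slabs. If there is more than one slab, suppose that each has thickness at least $\lambda/4$. Let $w=w(X)$, and let $k$ be the number of spanning pieces on long $x$-edges.*

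*Then $X$ has a partition into boxes, called* cells, *with the properties below. For a vertex $p$ interior to $X$, let $w(p)$ be the weight of the cell with $p$ in its interior, or $1$ if there is no such cell. Put*
$$D=\sum_p\Bigl(1+\log\frac{w}{w(p)}\Bigr).$$

*(a) Every cell of positive weight lies in one slab.*

*(b) A spanning piece has at most five descendants. It has at most one if it is parallel to $z$, and none if it lies on a long $x$-edge.*

*(c) The attached pieces have $O(D+\sqrt{wk})$ descendants in total.*

*(d) There are $O(1+k+D)$ cells.*

*Proof.* Write $X=I_x\times I_y\times I_z$. We call the ends of $I_z$ the *floor* and the *ceiling*. Number the slabs in order. Every piece parallel to $y$ or $z$ lies in the interior of one slab, since the dividing planes contain no vertex.

**Long edges.** Let $P_i$ be the set of long $x$-edges that meet the interior of $X$ and cross slab $i$ completely. We identify such an edge $e$ with a point inside the rectangle $I_y\times I_z$.

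The edge $e$ lies in a horizontal facet of a cube $C$, whose side is at least $\lambda$. So $C$ reaches the floor if this facet is its top, and the ceiling otherwise. It also reaches at least one end of $I_y$. Thus, throughout the slab, the cross-section of $C$ contains the rectangle spanned by $e$ and some corner of $I_y\times I_z$. Fix such a corner for each $e$. According to this corner, call $e$ *low* or *high*, and *left* or *right*. Then:

$(*)$ In slab $i$, no edge of $U$ passes through the interior of the rectangle spanned by an edge of $P_i$ and its corner.

**The tree.** Take as *keys* the $y$-coordinates of the $w$ vertices and of the $k$ spanning pieces, with multiplicity, and put $N=w+k$. The $y$-coordinate of every edge in every $P_i$ is a key.

Build a binary tree of intervals $I_v$ with root interval $I_y$, by splitting each interval that has keys in its interior at the median of those keys. The tree has at most $2N+1$ nodes. A node of depth $j$ has at most $N/2^j$ keys in its interior. The same tree serves all slabs.

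**The partition of slab $i$.** Take the rightmost low left edge of $P_i$, the leftmost low right edge, and the two analogous high edges, whenever they exist. Their $y$-coordinates cut $I_y$ into at most five *zones*.

Let $v$ be a node and $Z$ a zone such that $J=I_v\cap Z$ has positive length. Consider the edges of $P_i$ whose $y$-coordinate is interior to $J$.

- Let $\mathrm{lo}(v,Z)$ be the largest height of a low one, or the floor if there is none.
- Let $\mathrm{hi}(v,Z)$ be the smallest height of a high one, or the ceiling if there is none.

Going down the tree, lo does not increase and hi does not decrease. At a leaf they are the floor and the ceiling.

Let $u$ be the parent of $v$, and omit $Z$ from the notation. If $v$ is the root, or if $\mathrm{lo}(u)>\mathrm{hi}(u)$, assign to $(v,Z)$ the rectangle $J\times[\mathrm{lo}(v),\mathrm{hi}(v)]$. Otherwise assign to it the two rectangles
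$$J\times[\mathrm{lo}(v),\mathrm{lo}(u)]\quad\text{and}\quad J\times[\mathrm{hi}(u),\mathrm{hi}(v)].$$
Discard rectangles with empty interior. Over each generic value of $y$, the intervals $[\mathrm{lo},\mathrm{hi}]$ are nested and grow to $I_z$. So the rectangles form a partition $\Pi_i$ of $I_y\times I_z$. By the definition of lo and hi, no edge of $P_i$ is interior to a rectangle of $\Pi_i$.

Cut slab $i$ into the prisms over the rectangles of $\Pi_i$. Merge two prisms in consecutive slabs whenever they have the same rectangle and both have weight zero. The resulting boxes are the cells, and they satisfy (a).

**The cost of a vertex.** For a vertex $p$ in slab $i$, put
$$\ell(p)=1+\log(N/w(p)).$$
Say that a node $u$ *excludes* $p$ if, for some zone $Z$, the $y$-coordinate of $p$ is interior to $I_u\cap Z$ and the height of $p$ is below $\mathrm{lo}(u,Z)$ or above $\mathrm{hi}(u,Z)$. We claim that at most $\ell(p)$ nodes exclude $p$.

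If $p$ is interior to no cell, this holds because a key is interior to at most $1+\log N$ nodes. Otherwise, let the rectangle of its cell be assigned to the node $v$. Only proper ancestors of $v$ can exclude $p$. The interior of $I_v$ contains at least $w(p)$ keys, so $v$ has depth at most $\log(N/w(p))$. This proves the claim.

Since $\log(1+t)\le2\sqrt t$, we also have
$$\sum_p\ell(p)\le D+2\sqrt{wk}.\tag{1}$$

**Pieces parallel to $y$.** Let $g$ be such a piece, at height $c$ in slab $i$. Suppose it meets the interior of a rectangle assigned to $(v,Z)$, where $v$ has a parent $u$. Then $c<\mathrm{lo}(u,Z)$ or $c>\mathrm{hi}(u,Z)$. So the interior of $I_u\cap Z$ contains the $y$-coordinate of a low edge above $g$ or of a high edge below $g$.

By $(*)$, this coordinate is outside the open $y$-range of $g$. Hence the interior of $I_u\cap Z$ contains the $y$-coordinate of an end of $g$. That end is a vertex $p$ interior to $X$, and $u$ excludes $p$.

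The root has at most five rectangles, and each node $u$ has two children. Therefore $g$ has at most $5+2\sum\ell(p)$ descendants, where the sum is over its endpoints interior to $X$.

**Pieces parallel to $z$.** Let $g$ be such a piece, with heights in $(\alpha,\beta)$. Suppose it meets the interior of a rectangle assigned to $(v,Z)$, where $v$ has a parent $u$. Then $\mathrm{lo}(u,Z)>\alpha$ or $\mathrm{hi}(u,Z)<\beta$. By symmetry, assume the former.

Suppose that $\alpha$ is the floor. Then some low edge, say a left one, has its $y$-coordinate interior to $Z$. The rightmost low left edge determines a zone boundary, so it lies at or beyond the right end of $Z$. Then $g$ passes through the corner rectangle of that edge, contrary to $(*)$.

So the lower end of $g$ is a vertex $p$ interior to $X$, and $u$ excludes $p$. Therefore $g$ has at most $1+2\sum\ell(p)$ descendants, with the sum as before.

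**Pieces parallel to $x$.** An edge that is not long meets at most five slabs, and has at most one descendant meeting each. A long edge has no descendant in a slab that it crosses completely. So it has at most two descendants, and none if its piece is spanning.

These three cases give (b). Together with (1), they give (c).

**The number of cells.** There are at most
$$|\Pi_1|+\sum_i|\Pi_{i+1}\setminus\Pi_i|+2w$$
cells, and $|\Pi_1|=O(N+1)$.

Let slab $i$ contain $w_i$ vertices, and let $\Lambda_i$ be the sum of $\ell(p)$ over them. Each of them has $w(p)\le w_i$. So, if $w_i\ge1$,
$$\Lambda_i\ge w_i\bigl(1+\log(N/w_i)\bigr)\ge1+\log N.\tag{2}$$

An edge in exactly one of $P_i$ and $P_{i+1}$ ends at a vertex of slab $i$ or $i+1$. If these slabs have no vertices, then $\Pi_i=\Pi_{i+1}$. Otherwise, call a node *touched* if its interior contains the $y$-coordinate of one of these vertices, or one of the at most eight zone boundaries of the two slabs. The children of an untouched node receive the same rectangles in both slabs.

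At depth $j$, the vertices of slab $i$ touch at most $\min(2^j,w_i)$ nodes, and they touch none when $j>\log N$. By (2), they touch $O(\Lambda_i)$ nodes in all. Each zone boundary touches at most $1+\log N$ nodes. Hence
$$|\Pi_{i+1}\setminus\Pi_i|=O(\Lambda_i+\Lambda_{i+1}).$$
Summing, and using (1) and $w\le D$, gives (d). ∎

### 1.3 Upper bound part B: Removing all the edges

**Lemma 1.4.** *The container can be partitioned into $O(\kappa\log\kappa)$ boxes whose interiors meet no edge of $U$.*

*Proof.* Starting from $B$, we repeatedly apply the following *round* to a box $X$ of positive weight $w$. Boxes of weight zero are set aside as soon as they appear. Rename the axes so that the sides of $X$ satisfy $|I_x|\ge|I_y|\ge|I_z|$, and put $\lambda=|I_y|$.

1. Divide $X$ into slabs of thickness between $\lambda/4$ and $\lambda$, by planes normal to $x$ that contain no vertex. Apply Lemma 1.3.
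2. Every resulting cell of positive weight has all sides at most $\lambda$. Apply Lemma 1.3 to each such cell, with the same $\lambda$, with a single slab, and with the roles of $x$ and $y$ exchanged.
3. Cut every resulting cell of positive weight by a plane normal to $x$ through its median vertex.

All boxes produced have weight at most $w/2$, so the process ends.

**One round.** Let $k$ now count the spanning pieces of $X$ parallel to $x$ or $y$. They all lie on long edges. Let $D$ be the sum of the quantities $D$ over all sweeps of the round, so that $D\ge w$. By Lemma 1.3(b), the spanning pieces of $X$ behave as follows.

- Those parallel to $x$ disappear in step 1.
- Each one parallel to $y$ has at most five descendants after step 1. Those that lie in cells of positive weight disappear in step 2.
- Each one parallel to $z$ has at most one descendant after the whole round.

Put $E=D+\sqrt{wk}$. After step 1, the attached pieces of $X$ have $O(E)$ descendants. Hence the sweeps of step 2 involve a total of $k'=O(k+E)$ spanning pieces parallel to $y$.

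In step 2, each spanning piece is cut into at most five. By Lemma 1.3(c) and the Cauchy–Schwarz inequality, the pieces that are still attached produce $O(D+\sqrt{wk'})$ descendants. This is $O(E)$, because $w\le E$. Step 3 at most doubles the counts. In summary:

> In one round, the attached pieces have $O(D+\sqrt{wk})$ descendants, and $O(k+D)$ boxes are created.

**All rounds.** A vertex $p$ takes part in at most $1+\log\kappa$ rounds, and in at most two sweeps per round. The terms $\log(w/w(p))$ of these sweeps telescope, so their sum is at most $\log\kappa$. Hence, summing over all rounds,
$$T:=\sum D\le\kappa(2+3\log\kappa).$$

Let $F$ be the total, over all rounds, of the number of descendants of attached pieces. The container has no spanning pieces. So every spanning piece at the start of a round goes back to one of these $F$ descendants, through a sequence of rounds in which it played the role of a $z$-piece and was not cut. Once a piece is counted in $k$, it has no descendants in later rounds. Therefore $\sum k\le F$.

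We also have $\sum w\le T$. By the Cauchy–Schwarz inequality,
$$F=O\bigl(T+\sqrt{TF}\bigr),$$
and so $F=O(T)$. It follows that $O(T)$ boxes are set aside. Together they have at most $F+5\sum k+F=O(T)$ pieces: the three terms count the descendants of attached pieces, of spanning $x$- and $y$-pieces, and of spanning $z$-pieces.

**Boxes of weight zero.** Let such a box have $m$ pieces, all of them spanning. Name the axes so that $I_x$ is a longest side, and apply Lemma 1.3 with $\lambda=|I_x|$ and a single slab. We get $O(1+m)$ cells with at most $5m$ pieces, none parallel to $x$. Cut each cell by the planes normal to $x$ that contain its pieces. This leaves $O(1+m)$ boxes with no pieces. The total is $O(T)$. ∎

### 1.4 Upper bound part C: Merging the gaps

A box that avoids all edges may still be crossed by many parallel faces of $U$. So we cannot simply intersect the boxes of Lemma 1.4 with the free space. The following lemma completes the proof of Theorem 1.1.

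**Lemma 1.5.** *Suppose that the container is partitioned into $M$ boxes whose interiors meet no edge of $U$. Then the free space can be partitioned into $O(M+\kappa)$ boxes.*

*Proof.* Call the given boxes *cells*. Near each point of $\partial U$ inside a cell, $U$ is a half-space. So inside a cell, $\partial U$ consists of complete cross-sections. They are parallel, since perpendicular ones would meet in an edge.

The free part of a cell is therefore a union of layers. Call a layer a *gap* if it lies between two of these cross-sections. At most $2M$ layers are not gaps, and we keep these as they are. We repartition the gaps with horizontal cross-sections. The other two directions are treated in the same way.

For $s<t$, consider the gaps that extend from height $s$ to height $t$. Their projections to the $xy$-plane have disjoint interiors. Let $G(s,t)$ be the union of these projections. A *corner* of $G(s,t)$ is a point near which this set is neither empty, nor a half-plane, nor the whole plane.

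Cutting along the maximal $y$-parallel segments through the corners partitions $G(s,t)$ into rectangles. Each rectangle has one of these corners on its boundary, and each corner serves at most four rectangles. So it suffices to show that all the sets $G(s,t)$ together have $O(M+\kappa)$ corners.

**Special points.** Call a point $q$ *special* if one of the following holds.

1. It is a vertex of $U$ or of a cell.
2. An edge $E$ of a cell meets, at $q$, an edge of a cube perpendicular to $E$.
3. It lies on $\partial U$ and on an edge $E$ of a cell. It also lies in the relative interiors of two facets: a facet perpendicular to $E$ of a cube $C$, and a facet parallel to $E$ of a cube $C'$ no larger than $C$.

Fix a cell edge $E$. Two axis-parallel planes contain it, and each of them contains at most one cube facet. So $E$ has at most four points of type 2, and there are at most two choices for $C'$ in type 3.

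Suppose that two points of type 3 on $E$ have the same $C'$, and that their cubes $C$ extend from them in the same direction along $E$. Their distance is less than the side of $C'$. So one of the points is interior to the cube $C$ of the other, which is impossible on $\partial U$. Thus $E$ has at most four points of type 3. Altogether there are $O(M+\kappa)$ special points.

**Claim.** *If $p$ is a corner of $G(s,t)$, then the segment $\gamma=\{p\}\times[s,t]$ contains a special point.*

The Claim implies the lemma. Indeed, a special point determines $p$. Moreover, $(s,t)$ is a maximal interval of heights at which one of the four quadrants at $p$ is free, and its closure contains the height of the special point. So each special point is used at most eight times.

**Proof of the Claim.** Suppose that $\gamma$ has no special point. The point $p$ is a corner of the projection of some gap. Thus $\gamma$ lies on a vertical edge $E$ of a cell, and one quadrant $R_1$ at $p$ is free between heights $s$ and $t$.

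Let $C$ be the cube whose top facet carries this gap, and let $q=(p,s)$. Since $q$ is not of type 2, it is in the relative interior of that facet. So all four quadrants are inside $U$ just below $s$. The same holds just above $t$.

Let $C^*$ be any cube that meets the relative interior of $\gamma$. No horizontal facet of $C^*$ meets $\gamma$. At heights $s$ and $t$ this follows from general position. At an intermediate height, the meeting point would either be of type 2, or be in the relative interior of the facet, so that $C^*$ would enter the gap.

Hence a vertical facet of $C^*$ contains $\gamma$. As $q$ is not a vertex, only one vertical facet passes through $q$. So there is at most one such cube $C^*$, and it occupies a half-plane near $p$.

Now look at the cells around $\gamma$, just above height $s$. Each occupies a quadrant or a half-plane, and at most one occupies a half-plane. A cell occupying a quadrant has no vertex on $\gamma$, so it extends below $s$ and above $t$. If its quadrant is free, this cell has a gap from $s$ to $t$, and the quadrant belongs to $G(s,t)$. The two quadrants of a half-plane cell are either both in $G(s,t)$ or both outside it.

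*Case 1: there is no cube $C^*$.* All four quadrants are free. So $G(s,t)$ is a half-plane or the whole plane near $p$, a contradiction.

*Case 2: there is a cube $C^*$.* The free quadrants are $R_1$ and an adjacent quadrant $R_2$. Since $p$ is a corner, $R_2$ is not in $G(s,t)$. So $R_2$ belongs to a half-plane cell $H$, whose other quadrant is in $C^*$.

The facets of $C$ and $C^*$ meet in a horizontal edge of $U$, which runs from $q$ into the half-plane of $H$. This edge avoids the interior of $H$, so the bottom of $H$ is at height $s$. Hence $q$ lies on a horizontal edge $E'$ of $H$ that is perpendicular to the facet of $C^*$.

If $C^*$ is no larger than $C$, then $q$ is of type 3 with respect to $E$. Otherwise it is of type 3 with respect to $E'$. This contradiction proves the Claim. ∎

## 2. Cubes in Five or More Dimensions

In this section $d\ge5$ is fixed. There is now room for two staircases, and the logarithmic loss becomes polynomial.

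**Theorem 2.1.** *For every $n$ there is an arrangement of $n$ cubes in general position in $\mathbb R^d$, with $\kappa=\Theta(n)$ vertices, in which every cover of the free space has $\Omega(n^{3/2})$ boxes.*

### 2.1 The arrangement

We reuse $r$, $\pi$, the steps, the probes and the points $p(I)$ from Subsection 1.1. The coordinates are $x$, two pairs $(y_1,z_1)$ and $(y_2,z_2)$, and $d-5$ others.

**Large cubes.** For $0\le i,j\le r$, define the *rank* $\rho=i(r+1)+j$. Fix $\varepsilon>0$ with $\varepsilon(r+1)^2<1/8$, and let $S$ be sufficiently large. The cube $D_{ij}$ has side $S-(r+2)\rho$. Its upper ends in the coordinates $y_1,z_1,y_2,z_2$ are
$$i+1-\varepsilon\rho,\qquad -i-\varepsilon\rho,\qquad j+1-\varepsilon\rho,\qquad -j-\varepsilon\rho.$$
In every other coordinate it is centered at $0$.

Near the origin, the cross-section of $D_{ij}$ is a slightly shrunken copy of $T_i\times T_j$. All its ends other than these four move strictly inward as the rank increases.

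**Small cubes.** For $1\le t\le r^2$ and $a\in\{1,2\}$, the cube $A_{t,a}$ has side $4r+4$. Its lower corner in the pair $(y_a,z_a)$ is the corner of $Q_{\pi(t)}$. In the remaining coordinates other than $x$, it is centered at $0$.

The $x$-ranges of the small cubes are disjoint, arranged in order of $t$, and contained in the $x$-range of every large cube. Translate each small cube by a tiny generic vector, so that the whole family is in general position. By (P1), each small cube is disjoint from all other cubes.

### 2.2 Counting the vertices

Let $D_{i'j'}$ have smaller rank than $D_{ij}$, and suppose that $(i',j')$ is none of
$$(i-1,j),\qquad(i-1,j-1),\qquad(i,j-1).$$
We show that $D_{i'j'}\cap D_{ij}$ is interior to a third cube. There are two cases.

- Suppose $i'\le i-2$, or $i'=i-1$ and $j'>j$. Take the third cube to be $D_{i-1,j}$. Its upper end in $y_1$ lies strictly beyond that of $D_{i'j'}$. Each of its other ends lies strictly beyond the corresponding end of $D_{ij}$.
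- Otherwise $j'\le j-2$. Take the third cube to be $D_{i,j-1}$. Its upper end in $y_2$ lies strictly beyond that of $D_{i'j'}$. Again, each of its other ends lies strictly beyond that of $D_{ij}$.

So if $D_{ij}$ is the cube of largest rank containing a given vertex, the vertex lies only in $D_{ij}$ and its three listed neighbors. This gives $O(1)$ vertices for each pair $(i,j)$. Each small cube contributes $2^d$ vertices. Hence the number of cubes and the number of vertices are both $\Theta(r^2)$.

### 2.3 Counting the boxes

For $1\le t\le r^2$, choose a mark $x_t$ after the two small cubes with index $t$ and before those with index $t+1$. We take $S$ large enough that all marks are interior to the $x$-range of every large cube. The witnesses are the $r^4$ points
$$\bigl(x_t,\ p(\{i\}),\ p(\{j\}),\ 0,\dots,0\bigr),\qquad 1\le t\le r^2,\quad 1\le i,j\le r.$$
By (P1), they lie in the free space.

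Consider a box in the free space that contains a witness. Suppose that its witnesses include two values $i<i'$ and also two values $j<j'$. Applying (P2) in both pairs, we find that the box contains an interior point of $D_{ij}$, which is impossible.

So, by symmetry, we may assume that all its witnesses have the same $j$. Let $I$ be the smallest interval containing their values of $i$. The projection of the box to the first pair contains $p(I)$. By (P1), the $x$-range of the box cannot contain the $x$-range of any $A_{t,1}$ with $\pi(t)\in I$.

The interval $I$ contains a dyadic interval of length at least $|I|/4$. By (P3), the $x$-range of the box contains at most $4r/|I|$ marks. So the box contains at most $4r$ witnesses, and every cover has at least $r^3/4$ boxes. Adding isolated cubes handles the remaining values of $n$. ∎

## 3. Open Questions

### 3.1 Four dimensions

The construction of Section 2 needs two coordinates for each staircase and a fifth along which the small cubes are lined up. We do not know whether $\kappa\log^{O(1)}\kappa$ boxes always suffice in $\mathbb R^4$. For $d\ge5$, we do not know whether $3/2$ is the correct exponent.

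### 3.2 Unions with many vertices

Theorem 1.1 is tight as a function of $\kappa$, and its lower bound has $\kappa=\Theta(n)$. When $\kappa$ is much larger than $n$, the logarithm may be unnecessary. Do $O(\kappa+n\log n)$ boxes always suffice in $\mathbb R^3$?

### 3.3 Computing the partition

Our proof is constructive, but we have only counted the boxes, whereas [2] also gives near-linear algorithms. Given the boundary of $U$, can a partition into $O(\kappa\log\kappa)$ boxes be found in $O(\kappa\log\kappa)$ time?
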